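\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Strongly regular graphs with few vertices\\ and all small subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Thomason showed that for every $n$, some strongly regular graph contains all graphs on $n$ vertices as induced subgraphs. Such a graph needs more than $2^{(n-1)/2}$ vertices, and Vu constructed one with at most $2^{n+2}$. We close this gap by showing that the least possible order is $(1+o(1))2^{(n-1)/2}$. Our graphs come from regular two-graphs that are switched block by block. For the parameters of the symplectic graph Sp$(2r)$, with $r$ large, we obtain an exact answer: some graph with these parameters contains all graphs on $4r$ vertices, and none contains all graphs on $4r+1$ vertices.
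\end{abstract}

\section{Introduction}

A graph is called $n$-full if it contains every graph on $n$ vertices as an induced subgraph. Bollob\'as and Thomason \cite{BT} showed that strongly regular $n$-full graphs exist for every $n$, by proving that there are $n$-full Paley graphs of order $O(n^24^n)$. How small can such a graph be? Let us write $s(n)$ for the least order of a strongly regular $n$-full graph. In an $n$-full graph on $v$ vertices, each of the $2^{\binom n2}$ labelled graphs on $n \geq 2$ vertices is induced by an $n$-tuple of distinct vertices. Hence
\begin{equation}\label{moon}
v>2^{(n-1)/2},
\end{equation}
as was observed by Moon \cite{Moon}.

Vu \cite{Vu} proved that the symplectic graph Sp$(2r)$, which has $4^r-1$ vertices, is $(2r-1)$-full, so that $s(n) \leq 2^{n+2}$. As far as we know, this has remained the best upper bound, and it is roughly the square of the lower bound. The symplectic graph cannot do much better: its adjacency matrix has $2$-rank $2r$, so it has no induced matching with $r+1$ edges. One may also embed a graph vertex by vertex in an $(n-1)$-existentially closed strongly regular graph, such as those of Cameron and Stark \cite{CS}, but these necessarily have more than $2^{n-1}$ vertices.

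Without strong regularity, the answer is known. After work of Moon \cite{Moon}, Bollob\'as and Thomason \cite{BT}, and Alstrup, Kaplan, Thorup, and Zwick \cite{AKTZ}, Alon \cite{Alon} showed that \eqref{moon} is asymptotically tight. A random graph of about that order contains all graphs that are sufficiently asymmetric. It misses, for example, the complete graph, and Alon adds a separate small graph to take care of the symmetric ones. In a strongly regular graph there is no room for such an addition.

In this paper, we will show that nevertheless
$$s(n)=\left(1+O\!\left(\frac{\log^2n}{n}\right)\right)2^{(n-1)/2}.$$
We use a well-known family of regular two-graphs, which includes the symplectic ones, and in which the edges and non-edges between any two blocks of vertices can be switched. From Alon \cite{Alon} we take the plan of separating graphs by the number of automorphisms of their large subgraphs, and of making the probability of missing a given graph small enough for a union bound. The main new point is the treatment of the symmetric graphs. Such a graph has pairs of vertices with almost the same neighbors, and by switching some blocks in tandem we make these pairs abundant without disturbing strong regularity. As a consequence, we will also find that for large $r$ there is a $4r$-full graph with the parameters of Sp$(2r)$, and that $4r$ is best possible.

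The proof is probabilistic, and we have not tried to optimize constants. Logarithms are to base $2$, and we write $L=\log n$ and $N=2^{(n-1)/2}$. From now on, $n$ is assumed to exceed a suitable absolute constant. The book by Brouwer and Van Maldeghem \cite{BvM} covers all that we need about strongly regular graphs and two-graphs.

\section{Regular two-graphs from Hadamard matrices}\label{secconstruction}

Let $K$ be a Hadamard matrix of order $h$ whose first row and column consist of ones. Put $m=2h$ and
$$H=\begin{bmatrix}K&K\\K&-K\end{bmatrix},$$
and index the rows and columns of this Hadamard matrix by the set of labels $\Omega=\{0,1,\dots,m-1\}$.

Choose signs $g_{ij}=g_{ji}=\pm1$ for $i,j\in\Omega$, with $g_{ii}=g_{0i}=1$, and for each $i\in\Omega$ choose a permutation $\pi_i$ of $\Omega$ that fixes $0$. Define a matrix $M$, indexed by $\Omega\times\Omega$, by
\begin{equation}\label{defM}
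M((i,x),(j,y))=g_{ij}\,H(x,\pi_i(j))\,H(y,\pi_j(i)).
\end{equation}
Let $\G$ be the graph on the elements of $\Omega\times\Omega$ other than $(0,0)$, where two vertices are adjacent if the corresponding entry of $M$ is $-1$. We call $\{i\}\times\Omega$ the block $i$. This construction goes back, in various forms, to Goethals and Seidel \cite{GS}, Wallis \cite{Wallis}, and Fon-Der-Flaass \cite{FDF}.

\begin{lemma}\label{lemsrg}
For every choice of signs and permutations, $\G$ is strongly regular with parameters $(4h^2-1,2h^2,h^2,h^2)$.
\end{lemma}

\begin{proof}
The matrix $M$ is symmetric, and its diagonal and its row $(0,0)$ consist of ones. The inner product of the rows $(i,x)$ and $(k,z)$ equals
$$\sum_j g_{ij}g_{kj}H(x,\pi_i(j))H(z,\pi_k(j))\sum_yH(y,\pi_j(i))H(y,\pi_j(k)).$$
If $i\neq k$, then the inner sum vanishes. If $i=k$, then we get $m$ times the inner product of the rows $x$ and $z$ of $H$. So $M$ is a Hadamard matrix of order $4h^2$. It follows that each row other than $(0,0)$ has $2h^2$ entries $-1$, and that any two such rows have a $-1$ in $h^2$ common positions.
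\end{proof}

The Seidel matrix of $\G$ plus an isolated vertex is $M-I$. It has eigenvalues $-1\pm m$, so its switching class is a regular two-graph. If $H$ is the Sylvester matrix of order $2^r$, all signs are $1$, and all permutations are trivial, then $\G$ is Sp$(2r)$. Changing $g_{ij}$ switches the edges and non-edges between the blocks $i$ and $j$.

Like Cameron and Stark \cite{CS}, we will make the choices at random, but we tie some of the signs together. Until the end of Section \ref{seccopies} we assume that
\begin{equation}\label{size}
4h^2\geq\left(1+\frac{1500L^2}{n}\right)N.
\end{equation}
Let $p=\lfloor h/n\rfloor$ and $q=h-p-1$. For $1\leq i\leq p$ we put $i'=i+h$, and we call the labels $i$ and $i'$ special. The labels in the sets
$$\Omega_1=\{p+1,\dots,h-1\},\qquad \Omega_2=\{h+p+1,\dots,m-1\},$$
which both have size $q$, are called ordinary. From \eqref{size} and $\ln 2<1$ we obtain
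\begin{equation}\label{estimates}
\begin{aligned}
&2q-n\geq(1-2/n)m, &\quad& 2qm\geq2^{1500L^2/n}N,\\
&qh\geq\max\{N/4,\,m^2/5\}, && q\geq p\geq2^{n/4}/(4n).
\end{aligned}
\end{equation}

Each $\pi_j$ is now chosen to permute the ordinary labels uniformly at random and to fix all other labels. For distinct nonzero $i$ and $j$, the sign $g_{ij}=g_{ji}$ is chosen uniformly at random. All these choices are independent, except that we impose
$$g_{i'j}=g_{ij}\quad\text{for } 1\leq i\leq p \text{ and } j\in\Omega_1.$$
The columns $i$ and $i'$ of $H$ agree in the first $h$ rows, so this implies that
\begin{equation}\label{tandem}
M((i,0),(j,y))=M((i',0),(j,y))\quad\text{for }1\leq i\leq p,\ j\in\Omega_1,\ y<h.
\end{equation}
The purpose of the permutations is to make two vertices in the same ordinary block behave almost independently.

\begin{lemma}\label{lemperm}
Let $j,y,y'\in\Omega$ with $y\neq y'$, and let $l_1,\dots,l_k$ be distinct ordinary labels, with $k\leq n$. The probability that the $k$ products $H(y,\pi_j(l_a))H(y',\pi_j(l_a))$ take prescribed values is at most $8\cdot2^{-k}$.
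\end{lemma}

\begin{proof}
The product of the rows $y$ and $y'$ takes each sign in exactly $h$ columns. Reveal $\pi_j(l_1),\dots,\pi_j(l_k)$ one at a time. At each step the prescribed value occurs with conditional probability at most $h/(2q-n)\leq\frac12(1-2/n)^{-1}$, and $(1-2/n)^{-n}\leq8$.
\end{proof}

\section{Graphs with few twins}

Let $F$ be a graph on a set $V$ of $n$ vertices. We say that a vertex $w$ separates two other vertices if it is adjacent to exactly one of them. For $t\geq1$, a $t$-twin system of $F$ is a family of $t$ disjoint pairs $\{a_k,a_k'\}$ such that at most $n/10$ of the vertices outside these pairs separate at least one of the pairs.

A partial automorphism of $F$ is an injective map $\theta$ from a subset $D(\theta)$ of $V$ to $V$ that preserves adjacency and non-adjacency. Its defect is $d(\theta)=n-|D(\theta)|$. We measure the symmetry of $F$ by
$$\sigma(F)=\sum_\theta2^{-d(\theta)n/12},$$
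where the sum is over all partial automorphisms. There are at most $(n+1)^n$ of these, so $\sigma(F)\leq(n+1)^n$. In the absence of twins there is a much better bound, which we obtain with the random distinguishing sets of Babai \cite{Babai}. Put $T=\lceil9L\rceil$.

\begin{lemma}\label{lemtwins}
If $1\leq t\leq T$ and $F$ has no $t$-twin system, then $\sigma(F)\leq2^{31tL^2}$.
\end{lemma}

\begin{proof}
Call a pair of vertices close if it is separated by at most $n/(10t)$ vertices. Any $t$ disjoint close pairs would form a $t$-twin system. So the union $X$ of a maximal family of disjoint close pairs has fewer than $2t$ vertices, and there is no close pair in $V\setminus X$.

Let $d\leq n/(20t)$, and let $D$ and $D'$ be sets of $n-d$ vertices. Any two vertices of $D'\setminus X$ are separated by more than $n/(20t)$ vertices of $D'$. If we pick $\lceil40t\ln n\rceil$ vertices of $D'$ independently at random, then the probability that none of them separates a given pair in $D'\setminus X$ is at most $n^{-2}$. Hence some choice separates all these pairs. By adding $X\cap D'$ to it, we obtain a set $R\subseteq D'$ with $|R|\leq30tL$ such that distinct vertices of $D'\setminus R$ have distinct sets of neighbors in $R$.

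A partial automorphism $\theta$ with domain $D$ and image $D'$ is therefore determined by the restriction of $\theta^{-1}$ to $R$, so there are at most $n^{|R|}\leq2^{30tL^2}$ of them. There are at most $n^{2d}$ choices for $D$ and $D'$. Thus the partial automorphisms of defect at most $n/(20t)$ contribute at most
$$2^{30tL^2}\sum_{d\geq0}\left(n^22^{-n/12}\right)^d\leq2\cdot2^{30tL^2}$$
to $\sigma(F)$. The others contribute at most $(n+1)^n2^{-n^2/(240t)}\leq1$.
\end{proof}

\section{Copies of a given graph}\label{seccopies}

In this section, we will show that the random graph $\G$ is very unlikely to miss a given graph $F$. We use Janson's version \cite[Thm.~3]{Janson} of an inequality of Suen \cite{Suen}.

\begin{lemma}\label{lemsuen}
Let $(A_\varphi)$ be a finite family of events, and let $\sim$ be the adjacency relation of a graph on the index set. Suppose that whenever two disjoint sets of indices have no edges between them, the two corresponding families of events are independent. Let
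$$\mu=\sum_\varphi\Prob(A_\varphi),\qquad
\delta=\max_\varphi\sum_{\psi\sim\varphi}\Prob(A_\psi),\qquad
\Delta=\frac12\sum_\varphi\sum_{\psi\sim\varphi}\Prob(A_\varphi\cap A_\psi).$$
Then the probability that none of the events occurs is at most
$$\exp\left(-\min\left\{\frac{\mu^2}{8\Delta},\frac{\mu}{6\delta},\frac\mu2\right\}\right).$$
\end{lemma}

Fix an integer $t$ with $0\leq t\leq T$, and if $t\geq1$, fix a $t$-twin system $\{a_k,a'_k\}$ ($k=1,\dots,t$) of $F$. We will decide on the value of $t$ in Lemma \ref{lemchoice}. The vertices $a_k$ and $a_k'$ are called twins, and the other vertices are called single. To each single vertex $u$ we assign a set $W_u$ of vertices of $\G$, as follows.
\begin{itemize}
\item If $t=0$, then $W_u=(\Omega_1\cup\Omega_2)\times\Omega$ for all $u$, and we put $B=\emptyset$.
\item If $t\geq1$, then let $B$ be the set of single vertices that separate none of the $t$ pairs. We put $W_u=\Omega_1\times\{0,\dots,h-1\}$ for $u\in B$, and $W_u=\Omega_2\times\Omega$ for the other single vertices, of which there are at most $n/10$.
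\end{itemize}

A placement is a map $\varphi$ that sends the vertices of $F$ to vertices of $\G$ in distinct blocks, such that $\varphi(u)\in W_u$ for each single vertex $u$, and such that for each $k$ there is an $i\in\{1,\dots,p\}$ with $\varphi(a_k)=(i,0)$ and $\varphi(a_k')=(i',0)$. Let $A_\varphi$ be the event that $\varphi$ is an isomorphism from $F$ onto an induced subgraph of $\G$. For distinct placements we write $\varphi\sim\psi$ if they use a common block. The event $A_\varphi$ depends only on the permutations of the blocks that $\varphi$ uses and on the signs between these blocks, and each of the tied signs $g_{ij}=g_{i'j}$ belongs to just one ordinary block $j$. So the independence condition of Lemma \ref{lemsuen} holds.

We call a $2$-subset of $V$ essential unless it has the form $\{a_k',b\}$ with $b\in B$. A set $U\subseteq V$ is closed if it contains both or neither of $a_k$ and $a_k'$, for each $k$. For such a set, let $\alpha(U)$ be the number of pairs of twins in $U$, let $e(U)$ be the number of essential $2$-subsets of $U$, and put
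$$w(U)=p^{\alpha(U)}\prod_{u\in U\text{ single}}|W_u|,\qquad f(U)=w(U)2^{-e(U)}.$$

The event $A_\varphi$ prescribes an entry of $M$ for each $2$-subset of $V$. By \eqref{tandem} and the definition of $B$, the condition for $\{a_k',b\}$ with $b\in B$ is equivalent to that for $\{a_k,b\}$. Once the permutations are given, the conditions for the essential $2$-subsets prescribe the values of $e(V)$ independent signs. Hence $\Prob(A_\varphi)=2^{-e(V)}$.

For the overlap of two placements $\varphi$ and $\psi$ we use the following notation. Let $U$ be the set of vertices $u$ with $\psi(u)\in\varphi(V)$, and let $\theta$ be the map $\varphi^{-1}\psi$ on $U$. Let $Z$ be the set of vertices $u\notin U$ for which $\psi(u)$ lies in a block that is used by $\varphi$. A placement that uses one of the blocks $i$ and $i'$, with $1\leq i\leq p$, has both $(i,0)$ and $(i',0)$ in its image. Therefore $U$ is closed and all vertices of $Z$ are single.

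\begin{lemma}\label{lemoverlap}
If $\theta$ is not a partial automorphism of $F$, then $\Prob(A_\varphi\cap A_\psi)=0$. In any case,
$$\Prob(A_\varphi\cap A_\psi)\leq2^{-2e(V)+e(U)}(8\cdot4^t)^{|Z|}.$$
\end{lemma}

\begin{proof}
If both events occur, then $\theta$ preserves adjacency and non-adjacency, which proves the first statement.

Let $Y$ be the set of single vertices in $U\cup Z$. For $u\in Y$, write $\psi(u)=(j_u,y_u)$, and let $(j_u,y_u')$ be the vertex of $\varphi(V)$ in the same block. Note that $j_u$ is ordinary, and that $y_u\neq y_u'$ if $u\in Z$. Put $\chi_u(l)=H(y_u,\pi_{j_u}(l))H(y_u',\pi_{j_u}(l))$. For distinct $u,z\in Y$, it follows from \eqref{defM} that
$$M((j_u,y_u),(j_z,y_z))\,M((j_u,y_u'),(j_z,y_z'))=\chi_u(j_z)\chi_z(j_u).$$
The two factors on the left are prescribed by $A_\psi$ and $A_\varphi$, respectively. Let $\mathcal C$ be the event that $\chi_u(j_z)\chi_z(j_u)$ has the resulting value for every $2$-subset $\{u,z\}$ of $Y$ that meets $Z$, and let $c$ be the number of these $2$-subsets. Then $\mathcal C$ contains $A_\varphi\cap A_\psi$, and it depends only on the permutations.

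Order $Y$ so that the vertices of $Z$ come last, and reveal the independent permutations $\pi_{j_u}$ in this order. When we arrive at $z\in Z$, the event $\mathcal C$ prescribes $\chi_z(j_u)$ for all earlier $u$. By applying Lemma \ref{lemperm} once for each $z\in Z$, we find that $\Prob(\mathcal C)\leq8^{|Z|}2^{-c}$.

Next, fix all permutations. The event $A_\varphi$ prescribes $e(V)$ independent signs. Each of the $e(V)-e(U\cup Z)$ essential $2$-subsets that are not contained in $U\cup Z$ has an element that $\psi$ sends to a block not used by $\varphi$. If this is a special block $i$ or $i'$, then $\varphi$ uses neither of these two. So for these $2$-subsets, $A_\psi$ prescribes further signs, which are independent of each other and of the previous ones. It follows that
$$\Prob(A_\varphi\cap A_\psi)\leq8^{|Z|}2^{-c}\,2^{-2e(V)+e(U\cup Z)}.$$
Finally, a $2$-subset of $U\cup Z$ that meets $Z$ either lies in $Y$ or contains a twin, so $e(U\cup Z)\leq e(U)+c+2t|Z|$.
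\end{proof}

The overlaps are thus governed by
$$\Lambda=\sum_\theta\frac1{f(D(\theta))},$$
where the sum is over the partial automorphisms of $F$ whose domain is closed and nonempty.

\begin{prop}\label{propmiss}
If $\Lambda\leq n^{-3}$, then the probability that $F$ is not an induced subgraph of $\G$ is at most $\exp(-n^2)$.
\end{prop}

\begin{proof}
Choose an element of $W_u$ for each single vertex $u$, and an element of $\{1,\dots,p\}$ for each pair of twins, uniformly and independently. There are $w(V)$ outcomes, and each individual choice uses a given block with probability at most $1/p$, because $q\geq p$. So the probability that some block is used twice is at most $n^2/p\leq\frac12$, and the probability that the outcome shares a block with a given placement is also at most $n^2/p$. In the notation of Lemma \ref{lemsuen}, this shows that
$$\mu\geq f(V)/2,\qquad\delta\leq f(V)n^2/p.$$

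To bound $\Delta$, fix $\varphi$, and count the placements $\psi$ with given $\theta$ and $Z$. On $U=D(\theta)$ we have $\psi=\varphi\theta$. For a vertex $z\in Z$ there are at most $nm$ possible images, and $nm\leq(5n/m)|W_z|$ by \eqref{estimates}. Hence there are at most $w(V\setminus U)(5n/m)^{|Z|}$ such placements. Put $\eta=40n4^t/m$. Because $4^t\leq4n^{18}$ and $m\geq\sqrt N$, we have $\eta\leq n^{-4}$. By Lemma \ref{lemoverlap}, these placements contribute at most
$$2^{-2e(V)}\,\frac{w(V)}{f(U)}\,\eta^{|Z|}$$
to $\sum_{\psi\sim\varphi}\Prob(A_\varphi\cap A_\psi)$, and they contribute nothing unless $\theta$ is a partial automorphism.

If $U\neq\emptyset$, then we use that the sum of $\eta^{|Z|}$ over all $Z$ is at most $(1+\eta)^n\leq2$. If $U=\emptyset$, then $f(U)=1$, and $\psi\sim\varphi$ forces $Z\neq\emptyset$, so the sum is at most $(1+\eta)^n-1\leq2n\eta$. There are at most $w(V)$ placements $\varphi$, and so
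$$\Delta\leq f(V)^2(n\eta+\Lambda)\leq2n^{-3}f(V)^2.$$
Moreover, the identity map contributes $1/f(V)$ to $\Lambda$, so $f(V)\geq n^3$. Thus
$$\frac{\mu^2}{8\Delta}\geq\frac{n^3}{64},\qquad\frac\mu{6\delta}\geq\frac p{12n^2},\qquad\frac\mu2\geq\frac{n^3}4.$$
All three are at least $n^2$, and the result follows from Lemma \ref{lemsuen}.
\end{proof}

It remains to choose $t$. The point of the next proof is that each pair of twins gains a factor that is exponential in $n$, while the cost of confining the single vertices to smaller sets $W_u$ is paid only once.

\begin{lemma}\label{lemchoice}
For every graph $F$ on $n$ vertices, one can choose $t\in\{0,24,T\}$, and a $t$-twin system if $t\neq0$, such that $\Lambda\leq n^{-3}$.
\end{lemma}

\begin{proof}
We first estimate $f(U)$ for a closed set $U$ that consists of $s$ single vertices and $\alpha$ pairs of twins. Let $d=n-s-2\alpha$. If $t=0$, then \eqref{estimates} gives
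\begin{equation}\label{f0}
\log f(U)\geq s\left(\frac{n-1}2+\frac{1500L^2}n\right)-\binom s2=\frac{sd}2+\frac{1500sL^2}n.
\end{equation}
If $t\geq1$, then at most $n/10$ single vertices lie outside $B$, so
$$e(U)\leq\binom s2+\binom{2\alpha}2+\alpha\left(s+\frac n{10}\right).$$
By \eqref{estimates} we also have $\log w(U)\geq s\left(\frac{n-1}2-2\right)+\alpha\left(\frac n4-L-2\right)$. Since $\alpha\leq T$, it follows that
\begin{equation}\label{ft}
\log f(U)\geq\frac{sd}2-2s+\alpha\left(\frac{3n}{20}-L-2-2\alpha\right)\geq\frac{sd}2-2s+\frac{\alpha n}8.
\end{equation}

Suppose that $|U|\leq n/2$. Then $d\geq n/2$, and both \eqref{f0} and \eqref{ft} give $\log f(U)\geq|U|n/16$. At most $n^{2k}$ partial automorphisms have a domain of size $k$. So those with a domain of size at most $n/2$ contribute at most
$$\sum_{k\geq1}\left(n^22^{-n/16}\right)^k\leq\tfrac12n^{-3}$$
to $\Lambda$.

Suppose next that $|U|>n/2$. If $t=0$, then $s>n/2$, and \eqref{f0} gives $\log f(U)\geq dn/12+750L^2$. If $t\geq1$, then $s\geq n/3$ and $d\geq2(t-\alpha)$, so
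$$\frac{sd}2\geq\frac{dn}6\geq\frac{dn}{12}+\frac{(t-\alpha)n}6,$$
and \eqref{ft} gives $\log f(U)\geq dn/12+(t/8-2)n$. Hence the remaining partial automorphisms contribute at most $2^{-G}\sigma(F)$ to $\Lambda$, where
$$G=\begin{cases}750L^2&\text{if }t=0,\\(t/8-2)n&\text{if }t\geq1.\end{cases}$$
It therefore suffices to choose $t$ such that $G-\log\sigma(F)\geq3L+1$. There are three cases.

If $F$ has no $24$-twin system, then we take $t=0$. Here $G=750L^2$, and $\log\sigma(F)\leq744L^2$ by Lemma \ref{lemtwins}.

If $F$ has a $24$-twin system but no $T$-twin system, then we take $t=24$. Here $G=n$, and $\log\sigma(F)\leq31TL^2=O(L^3)$ by Lemma \ref{lemtwins}.

Finally, if $F$ has a $T$-twin system, then we take $t=T$. Here $G\geq(9L/8-2)n$, and $\log\sigma(F)\leq n\log(n+1)\leq nL+2$.

In each case the required inequality holds.
\end{proof}

\section{Full graphs with few vertices}

The distribution of $\G$ does not depend on $F$; only the family of placements does. We can therefore treat all graphs $F$ at once.

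\begin{theorem}\label{thmmain}
Let $n$ be sufficiently large, and let $h$ be the order of a Hadamard matrix, with
$$4h^2\geq\left(1+\frac{1500\log^2n}n\right)2^{(n-1)/2}.$$
Then there is an $n$-full strongly regular graph with parameters $(4h^2-1,2h^2,h^2,h^2)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemsrg}, the random graph $\G$ of Section \ref{secconstruction} is always strongly regular with these parameters. By Proposition \ref{propmiss} and Lemma \ref{lemchoice}, the probability that it is not $n$-full is at most $2^{\binom n2}\exp(-n^2)<1$.
\end{proof}

Enough Hadamard matrices are known to turn this into an asymptotic formula.

\begin{theorem}\label{thmasymptotic}
The least order of a strongly regular graph that contains every graph on $n$ vertices as an induced subgraph is
$$\left(1+O\!\left(\frac{\log^2n}n\right)\right)2^{(n-1)/2}.$$
\end{theorem}

\begin{proof}
The lower bound is \eqref{moon}. For the upper bound, let $x$ be the positive number with $4x^2=(1+1500L^2/n)N$. By the prime number theorem for arithmetic progressions with its classical error term (see \cite{Davenport}), there is a prime $\ell\equiv3\pmod4$ between $x$ and $(1+1/\ln x)x$. Paley \cite{Paley} constructed a Hadamard matrix of order $h=\ell+1$ for every such prime. Since $\ln x$ is of order $n$, we have $h=(1+O(1/n))x$, and the result follows from Theorem \ref{thmmain}.
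\end{proof}

For the parameters of the symplectic graphs, the error term is small enough to give an exact answer. Recall that Sp$(2r)$ itself is not $(2r+2)$-full.

\begin{theorem}\label{thmsymplectic}
Let $r$ be sufficiently large. There is an $n$-full strongly regular graph with parameters $(2^{2r}-1,2^{2r-1},2^{2r-2},2^{2r-2})$ if and only if $n\leq4r$.
\end{theorem}

\begin{proof}
For $n=4r$ we have $2^{2r}=\sqrt2\cdot2^{(n-1)/2}$, so Theorem \ref{thmmain} applies to the Sylvester matrix of order $h=2^{r-1}$. A $4r$-full graph is also $n$-full for all smaller $n$. If $n\geq4r+1$, then by \eqref{moon} an $n$-full graph has more than $2^{2r}$ vertices.
\end{proof}

\section{Full graphs with many automorphisms}

The Paley graphs and the symplectic graphs are vertex-transitive, but $n$-full graphs of asymptotically least order cannot be. Indeed, in a vertex-transitive graph on $v$ vertices, we may move every induced copy of a labelled graph so that its first vertex is a given one. If the graph is $n$-full, then this gives $v^{n-1}\geq2^{\binom n2}$, and so $v\geq2^{n/2}=\sqrt2N$. This argument loses only a constant factor, whereas our proof relies on independent choices in the different blocks.

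\begin{problem}
Are there vertex-transitive strongly regular $n$-full graphs with $2^{n/2+o(n)}$ vertices?
\end{problem}

We also do not know the true order of the error term in Theorem \ref{thmasymptotic}. The factor $\log^2n$ comes from the graphs without a $24$-twin system. Such a graph can indeed have $2^{\Theta(\log^2n)}$ automorphisms, as the symplectic graphs show, so this factor cannot be removed by sharpening Lemma \ref{lemtwins}. We leave it open whether a different treatment of these graphs reduces the error term to $O(\log n/n)$.

\end{document}
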